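\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Point charges and light segments]{Point charges and light segments of maximal hypersurfaces in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the electrostatic Born--Infeld equation in $\R^n$, $n\geq3$, with finitely many point charges has no solution as soon as two charges of opposite sign are too close. Thus the fluxes of a maximal hypersurface in $\R^{n,1}$ at its point singularities cannot be prescribed freely. For two charges $\pm a$ at distance $L$, a solution exists if and only if $a\leq a_*L^{n-1}$, where $0.91<a_*\leq\pi$ for $n=3$. For every configuration, we also identify the equation that the minimiser of the action does solve. This settles, in the negative, the existence problem studied by Kiessling, Bonheure--d'Avenia--Pomponio and Bonheure--Colasuonno--F\"oldes.
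\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maximal hypersurfaces in Minkowski space $\R^{n,1}$ have a long history in both geometry and physics. The smooth entire ones are hyperplanes, by the theorems of Calabi \cite{Ca} and Cheng and Yau \cite{CY}, but many examples appear once point singularities are allowed. After Bartnik and Simon \cite{BS} had solved the Dirichlet problem, Ecker \cite{Ec} proved that an isolated singularity of an area maximising hypersurface is either removable or asymptotic to a light cone. Klyachin and Miklyukov \cite{KM} then constructed maximal hypersurfaces with singularities at prescribed, spacelike separated points of $\R^{n,1}$.

A singularity can be prescribed in a second way: one gives its position in $\R^n$ and its flux, and leaves its height unknown. This is the electrostatic problem in the theory of Born and Infeld \cite{BI}, where the graph function is the potential and the fluxes are the charges. A single charge gives an explicit radial solution, and the planar problem was treated by Pryce \cite{Pr} in 1935. Whether every finite system of point charges in space generates a field is the basic existence question of the theory, see \cite{Gi,Ki,BDP}. In this work we answer it in every dimension $n\geq 3$.

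\subsection*{Point charges}

Throughout the paper $n\geq3$, $P=\{p_1,\dots,p_N\}$ is a set of $N$ distinct points of $\R^n$, and $a_1,\dots,a_N$ are real numbers. The problem is
\begin{equation}\label{BI}
-\dive\left(\frac{Du}{\sqrt{1-|Du|^2}}\right)=\sum_{i=1}^Na_i\delta_{p_i}\quad\text{in }\R^n,\qquad\lim_{|x|\to\infty}u(x)=0.
\end{equation}
A \emph{weak solution} is a $1$-Lipschitz function $u$, with $|Du|<1$ almost everywhere, such that the vector field in \eqref{BI} is locally integrable and \eqref{BI} holds in the sense of distributions. The only candidate is the unique minimiser of the action
\begin{equation}\label{action}
I(v)=\int_{\R^n}\left(1-\sqrt{1-|Dv|^2}\right)dx-\sum_{i=1}^Na_iv(p_i).
\end{equation}
The difficulty is that $I$ is not differentiable where $|Dv|=1$. In particular the minimiser $u$ might have a \emph{light segment}, that is, a segment $[p_i,p_j]$, $i\neq j$, with $|u(p_i)-u(p_j)|=|p_i-p_j|$.

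Kiessling \cite{Ki} stated that for $n=3$ the minimiser is always a weak solution, smooth outside $P$. Bonheure, d'Avenia and Pomponio \cite{BDP} pointed out a gap in the argument, to which a correction was later published. They proved that there are no light segments if the charges are small or far apart, and explicit conditions were given by Bonheure, Colasuonno and F\"oldes \cite{BCF}. Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} proved solvability for arbitrary point charges in bounded planar domains. They also observed that a minimiser with a light segment does not change when a positive charge is added at the upper endpoint and the opposite charge at the lower one. By designing unbounded densities which produce light segments, they obtained non-solvable problems in higher dimension, whose source has a non-trivial absolutely continuous part. To our knowledge, no light segment generated by point charges alone was known.

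\subsection*{Two opposite charges}

Our estimates involve the constant
\[
\kappa_n:=\pi^{1-n}\int_{\R^{n-1}}\frac{dy}{\sinh|y|},
\]
which is finite because $n\geq3$. Since $\int_0^\infty t\,dt/\sinh t=\pi^2/4$, we have $\kappa_3=\pi/2$. The first result describes the dipole.

\begin{thm}[Sharp threshold for the dipole]\label{thm dipole}
There exists $a_*=a_*(n)\in(0,2\kappa_n]$ with the following property. Consider \eqref{BI} with source $a(\delta_p-\delta_q)$, where $a>0$ and $|p-q|=L$.
\begin{enumerate}
\item If $a<a_*L^{n-1}$, there is a weak solution. It is smooth, with $|Du|<1$, outside $\{p,q\}$.
\item If $a=a_*L^{n-1}$, there is a weak solution $u_*$, and $[p,q]$ is a light segment of $u_*$.
\item If $a>a_*L^{n-1}$, there is no weak solution, and the minimiser of the action is $u_*$.
\end{enumerate}
For $n=3$ one has $0.91<a_*\leq\pi$.
\end{thm}

\subsection*{Arbitrary configurations}

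The obstruction does not depend on symmetry, and it can be expressed by an explicit inequality.

\begin{thm}[Necessary condition]\label{thm necessary}
If \eqref{BI} has a weak solution, then
\[
\min\Big\{\sum_{a_i>0}a_i,\ \sum_{a_j<0}|a_j|\Big\}\leq 3\kappa_n\sum_{a_i>0>a_j}|p_i-p_j|^{n-1}.
\]
\end{thm}

In fact one close pair of opposite charges prevents existence, wherever the other charges are placed.

\begin{thm}[Existence and non-existence]\label{thm distance}
Let $a_1,\dots,a_N$ be non-zero. If they all have the same sign, then \eqref{BI} has a weak solution for every choice of the points $p_i$. Otherwise there are constants $0<d_0\leq d_1$, depending only on $n$ and $a_1,\dots,a_N$, such that, setting
\[
d:=\min\{|p_i-p_j|\ :\ a_ia_j<0\},
\]
problem \eqref{BI} has no weak solution if $d<d_0$, and has one if $d>d_1$.
\end{thm}

\subsection*{The minimiser of the action}

When \eqref{BI} is not solvable, the minimiser still solves a problem of the same form, with smaller charges. The situation resembles that of the reduced measures of Brezis, Marcus and Ponce \cite{BMP} for semilinear equations.

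\begin{thm}[Reduced charges]\label{thm reduced}
The minimiser $u$ of \eqref{action} is a weak solution of \eqref{BI} with charges $b_1,\dots,b_N$ in place of $a_1,\dots,a_N$, where each $b_i$ lies in the closed interval between $0$ and $a_i$. Moreover
\[
\sum_i(a_i-b_i)\delta_{p_i}=\sum_{a_i>0>a_j}m_{ij}(\delta_{p_i}-\delta_{p_j}),
\]
where $m_{ij}\geq0$, and $m_{ij}=0$ unless $u(p_i)-u(p_j)=|p_i-p_j|$.
\end{thm}

In physical terms, the missing flux $m_{ij}$ runs from $p_i$ to $p_j$ along a string of zero thickness.

\subsection*{About the hypotheses}

The assumption $n\geq3$ is essential: the integral defining $\kappa_2$ diverges, in agreement with the planar results of \cite{Pr,BIMM}. We do not know the exact value of $a_*$.

Theorem \ref{thm dipole} shows that the existence statement of \cite{Ki} fails for charges of both signs. In the normalisation used there, the source $4\pi a(\delta_p-\delta_q)$ in $\R^3$ admits no solution when $a>|p-q|^2/4$. The proof of this fact uses no regularity theory. It consists of Lemmas \ref{lem weak} and \ref{lem charges} and Propositions \ref{prop W} and \ref{prop dipole}.

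\subsection*{Strategy of proof}

We borrow the construction of our barriers from the work of Bayard and Seppi \cite{BaSe} on entire hypersurfaces of constant scalar curvature. They take surfaces which solve the two-dimensional problem in subspaces of signature $(2,1)$, multiply each by the orthogonal complement of its subspace, and use the envelope of all these products as a non-smooth barrier.

Here the subspaces contain a fixed null line, and the surface is a maximal surface of Scherk type through a segment of that line. At distance $t$ from the segment its field has size $1/\sinh t$, so each product carries infinite flux. The envelope has the same field, but $t$ is now the distance to a line in $\R^n$, and the flux becomes finite. A potential drop at the speed of light can therefore be produced by a finite amount of charge. No solution can drop faster, and a comparison principle then bounds its charges. A second envelope, over the pairs of opposite charges, gives Theorem \ref{thm necessary}. Small copies of the same barrier show that light segments carry no charge in their interior, which leads to Theorem \ref{thm reduced}. For Theorem \ref{thm distance} we use in addition a conical barrier, which imitates the behaviour of the envelope along several null rays at once.

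\section{Weak solutions and minimisers}

\subsection{Admissible functions}

Set $F(\xi)=1-\sqrt{1-|\xi|^2}$ and $A(\xi)=DF(\xi)=\xi/\sqrt{1-|\xi|^2}$. Since $F$ is strictly convex,
\begin{equation}\label{monotone}
(A(\xi)-A(\xi'))\cdot(\xi-\xi')>0\qquad\text{for }\xi\neq\xi'.
\end{equation}

\begin{defn}
A $1$-Lipschitz function $v$ on an open set $\Omega\subset\R^n$ is \emph{admissible} if $|Dv|<1$ almost everywhere and $A(Dv)\in L^1_{\rm loc}(\Omega)$. Its \emph{charge} is the distribution
\[
\langle\rho_v,\eta\rangle=\int_\Omega A(Dv)\cdot D\eta\,dx.
\]
\end{defn}

By mollification and dominated convergence, an identity or inequality between $\rho_v$ and a measure can be tested on compactly supported Lipschitz functions. We have $\rho_{-v}=-\rho_v$, and the rescaling $v\mapsto\lambda v(\cdot/\lambda)$ multiplies charges by $\lambda^{n-1}$. We shall often use the fact that $Du=Dv$ almost everywhere on $\{u=v\}$, and the function
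\[
\Psi(t):=\min\{1,\max\{t,0\}\}.
\]

\subsection{Comparison principles}

\begin{lem}\label{lem weak}
Let $u,v$ be admissible in $\Omega$. Suppose that for every $\eps>0$ the function $\eta=(v-u-\eps)_+$ has compact support in $\Omega$ and $\langle\rho_v-\rho_u,\eta\rangle\leq0$. Then $v\leq u$. In particular \eqref{BI} has at most one weak solution.
\end{lem}

\begin{proof}
By \eqref{monotone}, $D\eta=0$ almost everywhere. Hence $\eta=0$.
\end{proof}

The next lemma compares charges instead of values, in the manner of the comparison principle of Bedford and Taylor \cite{BT}. It is important that equality is allowed at the points $p_i$.

\begin{lem}\label{lem charges}
Let $u$ be a weak solution of \eqref{BI}. Let $v$ be admissible in $\Omega$, with $\rho_v\leq\mu$ for a finite positive measure $\mu$. Assume that $v\leq u$ on $\partial\Omega$ and at every $p_j\in\Omega$ with $a_j<0$. If $\Omega$ is unbounded, assume also that $\limsup_{|x|\to\infty}v\leq0$. Then
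\[
\sum_{i\in J}a_i\leq\mu(\Omega),\qquad\text{where }J=\{i\ :\ p_i\in\Omega,\ a_i>0,\ v(p_i)\geq u(p_i)\}.
\]
\end{lem}

\begin{proof}
Choose disjoint closed balls in $\Omega$ centred at the points $p_i$, $i\in J$, and containing no other point of $P$. Let $\chi:\R^n\to[-1,1]$ be smooth, equal to $1$ at their centres and to $-1$ outside their union. For $\eps>0$ set
\[
\eta_\eps=\Psi\Big(\frac{v-u}{\eps}+\chi\Big).
\]
The support of $\eta_\eps$ is contained in the union of the balls and of $\{v-u\geq\eps\}$, so it is compact in $\Omega$. Moreover $\eta_\eps(p_i)=1$ for $i\in J$, and $\eta_\eps$ vanishes at the negative charges. Hence
\[
\sum_{i\in J}a_i-\mu(\Omega)\leq\langle\rho_u-\rho_v,\eta_\eps\rangle=\int_{G_\eps}\big(A(Du)-A(Dv)\big)\cdot\Big(\frac{Dv-Du}{\eps}+D\chi\Big),
\]
where $G_\eps=\{0<\eta_\eps<1\}\subset\{|u-v|<2\eps\}$. By \eqref{monotone}, the right-hand side is at most
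\[
\int_{\{0<|u-v|<2\eps\}}|A(Du)-A(Dv)|\,|D\chi|.
\]
This tends to $0$ with $\eps$, by dominated convergence.
\end{proof}

\subsection{The action}

Let $\mathcal X$ be the set of $1$-Lipschitz functions $v$ on $\R^n$ which tend to $0$ at infinity and satisfy $Dv\in L^2$. The action \eqref{action} is strictly convex on $\mathcal X$ and has a unique minimiser there \cite[Section 2]{BDP}. If $v\in\mathcal X$ and $h=\sup|v|$, then $|v|\geq h/2$ on a ball of radius $h/2$. The Sobolev inequality therefore gives
\begin{equation}\label{sobolev}
\sup|v|^n\leq C_n\int|Dv|^2.
\end{equation}
The next proposition is essentially contained in \cite{BDP}. We include its short proof.

\begin{prop}\label{prop action}
The minimiser $u$ is admissible and satisfies
\begin{equation}\label{sup bound}
\sup|u|^{n-1}\leq C_n\sum_i|a_i|.
\end{equation}
For every compactly supported $1$-Lipschitz function $\psi$,
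\begin{equation}\label{var ineq}
\int A(Du)\cdot D(u-\psi)\leq\sum_ia_i(u-\psi)(p_i).
\end{equation}
Conversely, a weak solution of \eqref{BI} satisfies \eqref{var ineq} with equality, and coincides with the minimiser.
\end{prop}

\begin{proof}
For $t\in(0,1]$, minimality gives
\[
\int\frac{F(Du)-F(Du+tD(\psi-u))}{t}\leq\sum_ia_i(u-\psi)(p_i).
\]
By convexity the integrand increases as $t$ decreases, and it is integrable for $t=1$. For $\psi=0$ its limit is $A(Du)\cdot Du$, understood as $+\infty$ where $|Du|=1$. Hence $|Du|<1$ almost everywhere and
\begin{equation}\label{energy}
\int|Du|^2\leq\int A(Du)\cdot Du\leq\sum_ia_iu(p_i).
\end{equation}
Since $|A(\xi)|\leq1+A(\xi)\cdot\xi$, the function $u$ is admissible, and \eqref{sup bound} follows from \eqref{sobolev}. For general $\psi$, monotone convergence gives \eqref{var ineq}.

Now let $u$ be a weak solution, and set $T_\eps(t)=\operatorname{sgn}(t)(|t|-\eps)_+$. Testing with $T_\eps(u)$ and letting $\eps\to0$ gives $\int A(Du)\cdot Du=\sum a_iu(p_i)$. Thus $u\in\mathcal X$, and \eqref{var ineq} is an equality. By convexity $I(u)\leq I(\psi)$. For any $v\in\mathcal X$ we may take $\psi=T_\eps(v)$, and $\eps\to0$ gives $I(u)\leq I(v)$.
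\end{proof}

We need one result from regularity theory. It requires no smoothness of the boundary.

\begin{thm}[{\cite[Theorem 4.1 and Corollary 4.2]{BS}}]\label{thm BS}
Let $\Omega$ be a bounded domain. Let $u$ maximise $\int_\Omega\sqrt{1-|Du|^2}$ among the functions with $|Du|\leq1$ having the same boundary values. Let $K$ be the union of the open segments in $\Omega$ with endpoints $x,x'\in\partial\Omega$ such that $|u(x)-u(x')|=|x-x'|$. Then on $\Omega\setminus K$ the function $u$ is smooth, $|Du|<1$, and $\dive A(Du)=0$.
\end{thm}

As in \cite{BDP}, we apply this to the minimiser on $B_R\setminus P$. The segments of $K$ have length at most $2\sup|u|$. So, for large $R$, those which meet $B_{R/2}$ have both endpoints in $P$. We obtain:

\begin{cor}\label{cor regularity}
Let $\Gamma$ be the union of the light segments of the minimiser $u$. Outside $P\cup\Gamma$, the function $u$ is smooth, $|Du|<1$, and $\rho_u=0$.
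\end{cor}

\section{Non-existence of solutions}

\subsection{The construction of the barriers}

\begin{defn}
A \emph{barrier} is an admissible function $v$ on $\R^n$ such that $v$ has a finite limit $v(\infty)$ at infinity, $A(Dv)\in L^1(\R^n)$, and $\rho_v$ is a finite measure. Its \emph{mass} is $M(v)=\rho_v^+(\R^n)$.
\end{defn}

If $\eta$ is a cut-off function equal to $1$ near the origin and $A(Dv)\in L^1(\R^n)$, then
\begin{equation}\label{neutral}
\lim_{R\to\infty}\langle\rho_v,\eta(\cdot/R)\rangle=0.
\end{equation}
Hence a barrier has total charge zero, and $M(-v)=M(v)$.

We start from the function of two variables
\[
s(x_1,t)=\arcsin\Big(\frac{\sin x_1}{\cosh t}\Big).
\]
Its graph is a Lorentzian version of Scherk's surface; see \cite{Fu} for surfaces of this kind containing null lines. Put $R=\sqrt{\cosh^2t-\sin^2x_1}=\sqrt{\sinh^2t+\cos^2x_1}$. For $t>0$,
\[
\partial_1s=\frac{\cos x_1}{R},\qquad\partial_ts=-\frac{\sin x_1\tanh t}{R},\qquad1-|Ds|^2=\tanh^2t.
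\]
Therefore
\begin{equation}\label{field}
A(Ds)=\Big(\frac{\cos x_1\coth t}{R},\,-\frac{\sin x_1}{R}\Big),\qquad|A(Ds)|=\frac1{\sinh t}.
\end{equation}
The graph is maximal, because
\[
-\partial_1\Big(\frac{\cos x_1\coth t}{R}\Big)=\frac{\sin x_1\sinh t\cosh t}{R^3}=\partial_t\Big(-\frac{\sin x_1}{R}\Big).
\]
It contains a null segment, since $s(x_1,0)=x_1$ for $|x_1|\leq\pi/2$.

Write $x=(x_1,y)\in\R\times\R^{n-1}$. For $\omega\in\Sp^{n-2}$, the graph of $s_\omega(x)=s(x_1,y\cdot\omega)$ is the product of a copy of this surface, lying in a subspace of signature $(2,1)$, with the orthogonal complement of that subspace. We define
\[
W=\begin{cases}\inf_\omega s_\omega&\text{if }0\leq x_1\leq\pi,\\ \sup_\omega s_\omega&\text{if }-\pi\leq x_1\leq0,\\ 0&\text{if }|x_1|\geq\pi.\end{cases}
\]
Since $|s|$ is non-increasing in $|t|$, we have $W(x)=s(x_1,|y|)$ for $|x_1|\leq\pi$. Given distinct points $p,q$ with $|p-q|=L$, choose Euclidean coordinates in which $p=(L/2,0)$ and $q=(-L/2,0)$, and set
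\[
W_{pq}(x)=\frac L\pi\,W\Big(\frac{\pi x}{L}\Big).
\]

\begin{prop}\label{prop W}
The function $W_{pq}$ is a barrier, odd in $x_1$, with $W_{pq}(p)=L/2$, $W_{pq}(q)=-L/2$ and $W_{pq}(\infty)=0$. Its charge is an integrable function on $\{|x_1|<L\}$, and
\[
\rho^+_{W_{pq}}(\{x_1>0\})=2\kappa_nL^{n-1},\qquad M(W_{pq})=3\kappa_nL^{n-1}.
\]
\end{prop}

\begin{proof}
By scaling we may assume $L=\pi$, so that $W_{pq}=W$. The function $W$ is continuous and takes the stated values. It is $1$-Lipschitz, since $|DW|<1$ outside the axis $\{y=0\}$ and the hyperplanes $\{x_1=\pm\pi\}$. By \eqref{field}, $|A(DW)|=1/\sinh|y|$ for $|x_1|<\pi$, so $A(DW)\in L^1(\R^n)$.

Write $t=|y|$. The planar field \eqref{field} is divergence free. Hence, for $|x_1|<\pi$ and $t>0$, only the term due to the rotation remains:
\begin{equation}\label{density}
-\dive A(DW)=\frac{(n-2)\sin x_1}{tR}.
\end{equation}
The substitution $c=\cos x_1$ gives
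\[
\int_0^\pi\frac{\sin x_1}{R}\,dx_1=2\operatorname{arcsinh}\frac1{\sinh t}=2\log\coth\frac t2.
\]
So the normal component of $A(DW)$ on the cylinder $\{|y|=t\}$ has $L^1$ norm $O(t^{n-2}|\log t|)$ as $t\to0$. This tends to $0$, and therefore the axis does not contribute to $\rho_W$. The integral of \eqref{density} over $\{0<x_1<\pi\}$ is
\[
2(n-2)|\Sp^{n-2}|\int_0^\infty t^{n-3}\log\coth\frac t2\,dt=2|\Sp^{n-2}|\int_0^\infty\frac{t^{n-2}}{\sinh t}\,dt=2\kappa_n\pi^{n-1}.
\]
On $\{-\pi<x_1<0\}$ the density \eqref{density} is negative, with the opposite integral.

Finally, the first component of $A(DW)$ jumps across $\{x_1=\pm\pi\}$, from $-1/\sinh t$ inside the slab to $0$ outside. This gives a surface charge of density $\mp1/\sinh t$ on $\{x_1=\pm\pi\}$, whose total is $\mp\kappa_n\pi^{n-1}$. Adding the positive contributions gives the result.
\end{proof}

To combine several barriers we use a form of Kato's inequality.

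\begin{lem}\label{lem lattice}
If $v_1,v_2$ are barriers, then $\max\{v_1,v_2\}$ and $\min\{v_1,v_2\}$ are barriers of mass at most $M(v_1)+M(v_2)$.
\end{lem}

\begin{proof}
The function $v=\max\{v_1,v_2\}$ is admissible, has a limit at infinity, and $A(Dv)\in L^1$. Let $\mu=\rho_{v_1}^++\rho_{v_2}^+$, let $\eta\geq0$ be a test function, and put $\zeta=\Psi((v_1-v_2)/\eps)$. Test $\rho_{v_1}$ with $\eta\zeta$, test $\rho_{v_2}$ with $\eta(1-\zeta)$, and add. The term containing $D\zeta$ is non-negative by \eqref{monotone}, so
\[
\int\big(\zeta A(Dv_1)+(1-\zeta)A(Dv_2)\big)\cdot D\eta\leq\int\eta\,d\mu.
\]
Letting $\eps\to0$ gives $\rho_v\leq\mu$. Thus $\mu-\rho_v$ is a positive Radon measure, and it is finite by \eqref{neutral}. Hence $v$ is a barrier and $M(v)\leq\mu(\R^n)$. For the minimum, change all signs.
\end{proof}

\subsection{Conclusion of the proofs}

We first prove the upper bound in Theorem \ref{thm dipole}.

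\begin{prop}\label{prop dipole}
If \eqref{BI} with source $a(\delta_p-\delta_q)$, $a>0$, has a weak solution, then $a\leq2\kappa_n|p-q|^{n-1}$.
\end{prop}

\begin{proof}
Use the coordinates in which $p=(L/2,0)=-q$. If $u$ is a weak solution, then so is $-u(-x_1,y)$. By uniqueness $u=0$ on $\{x_1=0\}$. As $u$ is $1$-Lipschitz, $u(p)\leq L/2=W_{pq}(p)$. Now apply Lemma \ref{lem charges} with $\Omega=\{x_1>0\}$, $v=W_{pq}$ and $\mu=\rho_v^+$, and use Proposition \ref{prop W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm necessary}]
We may assume that both signs occur. Let $u$ be a weak solution. For $a_i>0>a_j$ put
\[
v_{ij}=W_{p_ip_j}+u(p_i)-\tfrac12|p_i-p_j|.
\]
Then $v_{ij}(p_i)=u(p_i)$ and $v_{ij}(p_j)=u(p_i)-|p_i-p_j|\leq u(p_j)$. Consequently the function
\[
v=\max_{a_i>0}\ \min_{a_j<0}\ v_{ij}
\]
satisfies $v\geq u$ at all positive charges and $v\leq u$ at all negative charges. By Proposition \ref{prop W} and Lemma \ref{lem lattice}, it is a barrier with
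\[
M(v)\leq3\kappa_n\sum_{a_i>0>a_j}|p_i-p_j|^{n-1}.
\]
If $v(\infty)\leq0$, Lemma \ref{lem charges} with $\Omega=\R^n$ gives $\sum_{a_i>0}a_i\leq M(v)$. Otherwise the same lemma, applied to $-u$ and $-v$, gives $\sum_{a_j<0}|a_j|\leq M(v)$.
\end{proof}

\section{Light segments and reduced charges}

\subsection{The charge of a light segment}

Let $u$ be the minimiser. Suppose that $u(x')-u(x_0)=|x'-x_0|=\ell>0$. Choose coordinates with $x_0=0$ and $x'=(\ell,0)$. Since $u$ is $1$-Lipschitz,
\begin{equation}\label{cone bound}
u(x)-u(0)\geq\ell-|x-x'|\geq x_1-\frac{|y|^2}{\ell}\qquad\text{for }x_1\leq\frac\ell2.
\end{equation}

\begin{lem}\label{lem touching}
In this situation, assume that near $0$ the support of $\rho_u$ is contained in
\[
Z=\{(x_1,0)\ :\ u(x_1,0)=u(0)+x_1\}.
\]
Then $\rho_u\leq0$ near $0$.
\end{lem}

\begin{proof}
Near $(\pi/4,0)$ we have $s(x_1,t)=x_1-\frac12t^2\tan x_1+O(t^4)$. Put $\lambda=\ell/4$ and
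\[
v(x)=u(0)+\lambda\Big(W\Big(\frac\pi4+\frac{x_1}\lambda,\frac y\lambda\Big)-\frac\pi4\Big).
\]
Then $v(x)=u(0)+x_1-(2+o(1))|y|^2/\ell$ as $x\to0$. By \eqref{cone bound}, on a small ball $U$ around $0$ we have $v\leq u$, with equality exactly on $Z$. By Proposition \ref{prop W}, $\rho_v\in L^1(U)$.

Let $\eta\geq0$ be a test function in $U$, and set $\zeta_\eps=\Psi(2-(u-v)/\eps)$. Then $\zeta_\eps=1$ near $Z$, and $\zeta_\eps\to0$ almost everywhere as $\eps\to0$. Using \eqref{monotone} to discard the term containing $D\zeta_\eps$, we find
\[
\langle\rho_u,\eta\rangle=\langle\rho_u,\eta\zeta_\eps\rangle\leq\int\rho_v\,\eta\,\zeta_\eps+\int\zeta_\eps\,|A(Du)-A(Dv)|\,|D\eta|.
\]
The right-hand side tends to $0$ by dominated convergence.
\end{proof}

\begin{prop}\label{prop removable}
There are real numbers $b_i$ such that $\rho_u=\sum_ib_i\delta_{p_i}$. If $u(p_i)-u(p_j)=|p_i-p_j|>0$, then $b_i\geq0\geq b_j$.
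\end{prop}

\begin{proof}
By Corollary \ref{cor regularity}, $\rho_u$ is supported in $P\cup\Gamma$. A point $x_0\in\Gamma\setminus P$ is interior to a light segment. So \eqref{cone bound} applies to both $u$ and $-u$, and shows that $u$ is differentiable at $x_0$. Every light segment through $x_0$ is then parallel to $Du(x_0)$, and near $x_0$ the set $\Gamma$ is a single segment. Lemma \ref{lem touching}, applied to $u$ and to $-u$, gives $\rho_u=0$ near $x_0$.

Thus $\rho_u$ is supported in $P$. Let $\eta$ be a test function vanishing on $P$. Let $\chi_\eps$ be a cut-off function equal to $1$ near $P$, supported in the $\eps$-neighbourhood of $P$, with $|D\chi_\eps|\leq C/\eps$. Then $D(\eta\chi_\eps)$ is bounded independently of $\eps$, so $\langle\rho_u,\eta\rangle=\langle\rho_u,\eta\chi_\eps\rangle\to0$. Hence $\rho_u=\sum b_i\delta_{p_i}$.

The signs follow from Lemma \ref{lem touching}, applied to $u$ at $p_j$ and to $-u$ at $p_i$.
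\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reduced}]
By Proposition \ref{prop removable}, $u$ is a weak solution with charges $b_i$. So \eqref{var ineq} holds with the $a_i$, and it holds with equality with the $b_i$. Subtracting,
\[
\sum_i(a_i-b_i)\psi(p_i)\leq\sum_i(a_i-b_i)u(p_i)
\]
for every compactly supported $1$-Lipschitz function $\psi$. Every $1$-Lipschitz function on $P$ extends to such a $\psi$. Taking constants on $P$, we get $\sum(a_i-b_i)=0$.

Let $(m_{ij})$ be an optimal transport plan, for the cost $|p_i-p_j|$, from the masses $(a_i-b_i)_+$ to the masses $(b_j-a_j)_+$. The inequality above says that $u|_P$ solves the dual linear programme. By Kantorovich duality, $u(p_i)-u(p_j)=|p_i-p_j|$ whenever $m_{ij}>0$.

If $a_i>b_i$, then $m_{ij}>0$ for some $j$, and Proposition \ref{prop removable} gives $a_i>b_i\geq0$. Likewise $a_j<b_j$ implies $a_j<b_j\leq0$. This proves all the assertions.
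\end{proof}

\subsection{The threshold for two charges}

\begin{proof}[Proof of Theorem \ref{thm dipole}]
Let $I_a$ be the action for the source $a(\delta_p-\delta_q)$, and let $u_a$ be its minimiser. By uniqueness $u_a$ is odd in $x_1$. With \eqref{energy}, this gives $0\leq u_a(p)=-u_a(q)\leq L/2$.

If $u_a(p)<L/2$, there is no light segment. By Theorem \ref{thm reduced} and Corollary \ref{cor regularity}, $u_a$ is then a weak solution, smooth with $|Du_a|<1$ outside $\{p,q\}$.

If $u_a(p)=L/2$, then $u_a$ minimises $\int F(Dv)$ among the $v\in\mathcal X$ with $v(p)=L/2=-v(q)$. By strict convexity it is a function $u_*$ which does not depend on $a$. By Proposition \ref{prop dipole} this second case does occur, namely for all $a>2\kappa_nL^{n-1}$. By Theorem \ref{thm reduced}, $u_*$ is a weak solution with source $b(\delta_p-\delta_q)$, and $0\leq b\leq a$ for every $a$ in the second case. Since $u_*\neq0$, we have $b>0$. By scaling $b=a_*L^{n-1}$, where $a_*$ depends only on $n$, and Proposition \ref{prop dipole} gives $a_*\leq2\kappa_n$. This proves (1) and (2).

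For $a>b$ we have $I_a(v)=I_b(v)-(a-b)(v(p)-v(q))$, and $u_*$ minimises both terms. So $u_a=u_*$. A weak solution would coincide with $u_*$ by Proposition \ref{prop action}, but the charges of $u_*$ are $\pm b$. This proves (3).

Finally let $n=3$ and $\beta=b/4\pi$. The weak solution with source $b\delta_p$ is
\[
v(x)=\int_{|x-p|}^\infty\frac{\beta\,dr}{\sqrt{\beta^2+r^4}}.
\]
Lemma \ref{lem weak} gives $u_*\leq v$. At $p$ this reads $L/2\leq K\sqrt\beta$, where $K=\int_0^\infty(1+r^4)^{-1/2}dr=1.854\ldots$. Hence $a_*\geq\pi/K^2>0.91$.
\end{proof}

The same constant governs two charges of different sizes.

\begin{cor}
Let $a,a'>0$ and $|p-q|=L$. Problem \eqref{BI} with source $a\delta_p-a'\delta_q$ has a weak solution if $\max\{a,a'\}\leq a_*L^{n-1}$, and has none if $\min\{a,a'\}>a_*L^{n-1}$.
\end{cor}

\begin{proof}
Let $u$ be the minimiser and $c=u(p)-L/2$. If $u$ is a weak solution, apply Lemma \ref{lem charges} to $u$ and $v=u_*+c$, changing the signs of both if $c>0$. This gives $\min\{a,a'\}\leq a_*L^{n-1}$.

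If $u$ is not a weak solution, then by Theorem \ref{thm reduced} we have $u(p)-u(q)=L$ and $\rho_u=b\delta_p-b'\delta_q$, with $0\leq b<a$ and $0\leq b'<a'$. Apply Lemma \ref{lem charges} to the solution $u_*$ and to $v=u-c$, changing the signs of both if $c<0$. This gives $a_*L^{n-1}\leq\max\{b,b'\}<\max\{a,a'\}$.
\end{proof}

\section{Close charges of opposite sign}

\subsection{Outline of the argument}

We shall show that, near a positive charge, a solution decreases at almost unit speed along a set of directions which fits in no small spherical cap. Near a negative charge it increases at almost unit speed in some direction. If the two charges are close, this contradicts the Lipschitz bound.

We use polar coordinates $x=r\theta$ and the functions
\[
v_k(r\theta)=-r+\phi(r)k(\theta),\qquad\phi(r)=\int_0^rt^{2n-2}e^t\,dt.
\]
The graph of $v_k$ contains a null ray for each zero of $k$. As for $W$, the flux along such a ray is finite if the zero is quadratic. The following lemma is proved in Appendix \ref{appendix}.

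\begin{lem}\label{lem conical}
There exists $\eps_0=\eps_0(n)>0$ with the following property. Let $k$ be a continuous function on $\Sp^{n-1}$ which vanishes on a finite set $T$ and is smooth and positive elsewhere. Assume that $k^{-1/2}$ is integrable and that, outside $T$,
\begin{equation}\label{small k}
k\leq\eps_0,\qquad|\nabla k|^2\leq\eps_0k,\qquad|\nabla^2k|\leq\eps_0.
\end{equation}
Then $v_k$ is admissible in $B_1$, and $\rho_{v_k}\leq\big(\int_{\Sp^{n-1}}(2k)^{-1/2}\big)\,\delta_0$.
\end{lem}

\subsection{Directions of fast descent}

\begin{prop}\label{prop descent}
Given $n$, $N\geq2$ and $m>0$, there exist $\alpha,\sigma\in(0,1)$ with the following property. Let $u$ be a weak solution of \eqref{BI} with $|u|\leq1/4$, and let $a_i\geq m$. Then for every $\bar\theta\in\Sp^{n-1}$ there exists $\theta\in\Sp^{n-1}$ such that
\[
|\theta-\bar\theta|>\alpha\qquad\text{and}\qquad u(p_i+\sigma\theta)\leq u(p_i)-\sigma\Big(1-\frac{\alpha^2}{16}\Big).
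\]
\end{prop}

\begin{proof}
Assume $p_i=0$. The constants $C$ below depend only on $n$ and $N$. For $j\neq i$ put $\theta_j=p_j/|p_j|$, and define
\[
g(\theta)=\Big(\sum_{j\neq i}|\theta-\theta_j|^{-2}\Big)^{-1},\qquad g(\theta_j)=0.
\]
With $h=\min_j|\theta-\theta_j|$, we have $g\leq h^2$, $|\nabla g|\leq Cg/h$ and $|\nabla^2g|\leq Cg/h^2$. Hence
\begin{equation}\label{g bounds}
g\leq4,\qquad|\nabla g|^2\leq Cg,\qquad|\nabla^2g|\leq C,\qquad g^{-1/2}\leq\sum_{j\neq i}|\theta-\theta_j|^{-1}.
\end{equation}
The last function is integrable, because $n\geq3$. Fix $c=c(n,N)\in(0,1)$ so small that $cg$ satisfies \eqref{small k} and $\phi(1)cg\leq1/2$.

We first claim that
\begin{equation}\label{first barrier}
u(0)+v_{cg}\leq u\qquad\text{on }B_1.
\end{equation}
On $\partial B_1$ this holds because $v_{cg}\leq-1/2$ and $|u|\leq1/4$. At the points of $P\cap B_1$ it holds because $v_{cg}=-r$ there. So the test function of Lemma \ref{lem weak} has compact support and vanishes on $P$. The claim follows from Lemmas \ref{lem weak} and \ref{lem conical}.

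Next let $\alpha,\tau,\sigma\in(0,1)$ be parameters. Choose a smooth function $f:\Sp^{n-1}\to[0,1]$, equal to $0$ on $\{|\theta-\bar\theta|\leq\alpha\}$ and to $1$ on $\{|\theta-\bar\theta|\geq2\alpha\}$, with $|\nabla f|\leq C/\alpha$ and $|\nabla^2f|\leq C/\alpha^2$. Set
\[
k=cg\,(\gamma+\tau f^2),\qquad\gamma=\frac{\phi(\sigma)}{\sigma\phi(1)},
\]
and note that $C^{-1}\sigma^{2n-2}\leq\gamma\leq C\sigma^{2n-2}$. By \eqref{g bounds}, $k$ satisfies \eqref{small k} provided $\gamma+\tau/\alpha^2$ is small enough. Splitting the sphere along $\{|\theta-\bar\theta|=2\alpha\}$, we also get
\[
\beta:=\sigma^{n-1}\int_{\Sp^{n-1}}(2k)^{-1/2}\leq C\alpha^{n-2}+C\sigma^{n-1}\tau^{-1/2}.
\]
Choose first $\alpha$, then $\tau$, then $\sigma$, depending only on $n,N,m$, so that \eqref{small k} holds, $\beta<m$, and $\gamma+\tau\leq\alpha^2/8$.

Consider $v(x)=u(0)+\sigma v_k(x/\sigma)$ on $B_\sigma$. By Lemma \ref{lem conical}, $\rho_v\leq\beta\delta_0$. Moreover $v(0)=u(0)$, and $v(p_j)=u(0)-|p_j|\leq u(p_j)$ for all $p_j\in B_\sigma$. Since $a_i>\beta$, Lemma \ref{lem charges} shows that the inequality $v\leq u$ fails somewhere on $\partial B_\sigma$. So there is $\theta$ with
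\[
u(\sigma\theta)<v(\sigma\theta)\leq u(0)-\sigma+\frac{\sigma(\gamma+\tau)}2\leq u(0)-\sigma\Big(1-\frac{\alpha^2}{16}\Big).
\]
If $f(\theta)=0$, the choice of $\gamma$ gives $v(\sigma\theta)=u(0)+v_{cg}(\sigma\theta)$, which contradicts \eqref{first barrier}. Hence $|\theta-\bar\theta|>\alpha$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of the existence part of Theorem \ref{thm distance}]
Suppose that the minimiser $u$ is not a weak solution. By Theorem \ref{thm reduced}, there are charges $a_i>0>a_j$ with
\[
|p_i-p_j|=u(p_i)-u(p_j)\leq2\sup|u|.
\]
This is impossible if all charges have the same sign. By \eqref{sup bound}, it is also impossible if $d>d_1:=2(C_n\sum|a_i|)^{1/(n-1)}$.
\end{proof}

\begin{proof}[Proof of the non-existence part of Theorem \ref{thm distance}]
Let $u$ be a weak solution. By \eqref{sup bound}, after a rescaling which depends only on $n$ and the charges, we may assume $|u|\leq1/4$. Let $\alpha,\sigma$ be given by Proposition \ref{prop descent} for $m=\min|a_i|$. Let $a_i>0>a_j$ and $L=|p_i-p_j|$.

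Applying the proposition to $-u$ at $p_j$, we find a unit vector $\theta'$ with
\[
u(p_j+\sigma\theta')\geq u(p_j)+\sigma\Big(1-\frac{\alpha^2}{16}\Big).
\]
Now apply it to $u$ at $p_i$, with $\bar\theta=-\theta'$. The resulting vector $\theta$ satisfies $|\theta+\theta'|>\alpha$, so $|\theta-\theta'|\leq\sqrt{4-\alpha^2}\leq2-\alpha^2/4$. Since $u$ is $1$-Lipschitz,
\[
2\sigma-\frac{\sigma\alpha^2}8-L\leq u(p_j+\sigma\theta')-u(p_i+\sigma\theta)\leq L+2\sigma-\frac{\sigma\alpha^2}4.
\]
Thus $L\geq\sigma\alpha^2/16$. Undoing the rescaling gives the constant $d_0$.
\end{proof}

\appendix

\section{The conical barrier}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lem conical}]
Write $v=v_k$ and $Q=1-|Dv|^2$. We work at points with $0<r<1$ and $\theta\notin T$, and the implied constants depend only on $n$. We have
\[
\phi\leq r\phi',\qquad\phi'=O(r^2),\qquad\phi''=\Big(\frac{2n-2}r+1\Big)\phi'.
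\]
Since $\partial_rv=-1+\phi'k$,
\[
Q=2\phi'k-\phi'^2k^2-\frac{\phi^2}{r^2}|\nabla k|^2.
\]
From \eqref{small k} we obtain
\begin{align*}
Q&=2\phi'k\,(1+O(\eps_0r)),&\partial_rQ&=2\phi''k+O(\eps_0\phi'k),\\
|\nabla_\theta Q|&=O(\phi'|\nabla k|),&\Delta v&=-\frac{n-1}r+O(\eps_0).
\end{align*}
For small $\eps_0$ it follows that $Q>0$, so $v$ is $1$-Lipschitz, and that $|A(Dv)|\leq Cr^{1-n}k^{-1/2}$. The last function is integrable on $B_1$, so $v$ is admissible. Moreover
\begin{align*}
Q^{3/2}\dive A(Dv)&=Q\Delta v+\frac12(1-\phi'k)\,\partial_rQ-\frac{\phi}{2r^2}\nabla k\cdot\nabla_\theta Q\\
&=\Big(\phi''-\frac{2n-2}r\phi'\Big)k+O(\eps_0\phi'k)=\phi'k\,(1+O(\eps_0)),
\end{align*}
which is positive for small $\eps_0$.

Let $\eta\geq0$ be a test function in $B_1$, and let $G=\{r_0<r<1,\ \operatorname{dist}(\theta,T)>t\}$, with outer normal $\nu$. Integration by parts gives
\[
\int_GA(Dv)\cdot D\eta\leq\int_{\partial G}\eta\,A(Dv)\cdot\nu.
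\]
The lateral boundary has area $O(t^{n-2})$, and on it $|A(Dv)\cdot\nu|\leq(\phi/r)|\nabla k|\,Q^{-1/2}\leq C$. Its contribution therefore vanishes as $t\to0$. On the sphere $\{r=r_0\}$ we have $r_0^{n-1}A(Dv)\cdot\nu=(2k)^{-1/2}(1+O(r_0))$. Letting $t\to0$ and then $r_0\to0$, we conclude that $\langle\rho_v,\eta\rangle\leq\eta(0)\int_{\Sp^{n-1}}(2k)^{-1/2}$.
\end{proof}

\end{document}
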